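\documentclass[11pt,reqno,twoside]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[a4paper,inner=0.9in,outer=0.9in,top=1.2in,bottom=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage{cite}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Sp}{\mathbb S}
\newcommand{\HH}{\mathcal H}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}

\title[The sharp Hydrogen Uncertainty Principle of arbitrary order]
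{The Sharp Hydrogen Uncertainty Principle of Arbitrary Order:
Fourier Symmetrization and Symmetry Breaking}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We characterize the sharp constant and find all extremal functions of the
Hydrogen Uncertainty Principle
\[
\|\nabla^{m+1}u\|_2\,\|\nabla^m u\|_2
\ge
\HH_{d,m}\int_{\R^d}\frac{|\nabla^m u|^2}{|x|}\,dx
\]
for every \(d\ge2\) and every \(m\ge0\). Only the cases \(m=0\) and \(m=1\)
were known. The constant is the reciprocal of the norm of an explicit
Hilbert--Schmidt operator. The extremals are radial if and only if \(m\) is
even or \(d\ge4\). In the remaining cases
\(\HH_{d,m}=\HH_{d,m+1}\), and the extremals are the directional derivatives
of those of the next order. Behind this dichotomy is a symmetrization
principle in Fourier space for the integrals
\(\int|\nabla^mu|^2|x|^{-s}\,dx\), \(-2<s<d\), whose exact range of validity
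we determine. It holds for all orders at once if and only if \(s\le d-3\).
The principle gives radial symmetry of ground states for general kinetic
energies, reduces a family of Caffarelli--Kohn--Nirenberg inequalities of
arbitrary orders to radial functions, and identifies the sharp Pitt and
Hardy--Rellich constants of every order. We also obtain two-sided bounds for
\(\HH_{d,m}\) from finite matrices, and its asymptotics as \(m\to\infty\).
\end{abstract}

\maketitle

\section{Introduction and main results}

An uncertainty principle measures how much it costs, in terms of
derivatives, to concentrate a function. When the function is replaced by a
field obeying a differential constraint, the sharp constant usually
increases, and the extremals may lose their symmetry. Such problems have
been studied intensively since Maz'ya \cite{Mazya} asked for the best
constant in Heisenberg's inequality for divergence-free fields.

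The Hydrogen Uncertainty Principle is the scale-invariant form of the ground
state energy bound for the Coulomb potential; see \cite{FLL}. For
\(d\ge2\) and \(u\in H^1(\R^d)\), it reads
\begin{equation}\label{eq:first}
\|\nabla u\|_2\,\|u\|_2
\ge
\frac{d-1}{2}\int_{\R^d}\frac{|u|^2}{|x|}\,dx,
\end{equation}
with equality for \(u(x)=ae^{-b|x|}\), \(b>0\). It belongs to the family of
Caffarelli, Kohn and Nirenberg \cite{CKN}, which Lin \cite{Lin} extended to
derivatives of any order.

For an integer \(m\ge0\), let \(\nabla^mu\) be the tensor of all derivatives
of order \(m\), so that
\(|\nabla^mu|^2=\sum_{i_1,\dots,i_m}|\partial_{i_1}\cdots\partial_{i_m}u|^2\).
Our subject is the Hydrogen Uncertainty Principle of order \(m+1\),
\begin{equation}\label{eq:HyUP}
\|\nabla^{m+1}u\|_2\,\|\nabla^m u\|_2
\ge
\HH_{d,m}\int_{\R^d}\frac{|\nabla^m u|^2}{|x|}\,dx,
\qquad
u\in W^{m+1,2}(\R^d),
\end{equation}
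where \(\HH_{d,m}\) is the largest admissible constant. Thus
\(\HH_{d,0}=(d-1)/2\). Since \(\|\nabla^2u\|_2=\|\Delta u\|_2\), the case
\(m=1\) is the second-order principle introduced by Cazacu, Flynn and Lam
\cite{CFL}. The next statement combines their result for \(d\ge5\) with
those of Huang and Ye \cite{HY1} for \(d=4\) and of Chen and Tang \cite{CT}
for \(d\in\{2,3\}\).

\begin{theoremA}
If \(d\ge4\), then \(\HH_{d,1}=(d+1)/2\), and this value is attained by the
radial function \((1+|x|)e^{-|x|}\). If \(d\in\{2,3\}\), then
\(\HH_{d,1}<(d+1)/2\).
\end{theoremA}

The lower bounds come from spherical harmonics and one-dimensional weighted
estimates, and the strict inequality comes from a test function in the first
non-radial sector. Jleli and Samet \cite{JS} then characterized the constant
in all dimensions.

\begin{theoremB}
There is an explicit family of positive Hilbert--Schmidt operators on
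\(\ell^2\), indexed by \(c\in(0,d+3)\), whose norm equals one at a single
value \(c_d^*\), and
\[
\HH_{d,1}=\frac12\min\{d+1,c_d^*\}.
\]
\end{theoremB}

Their proof expands a fourth-order radial problem in Laguerre polynomials.
Huang and Ye \cite{HY2} obtained a characterization by continued fractions,
the values \(\HH_{2,1}\approx0.84478056\) and
\(\HH_{3,1}\approx1.82348779\), and the uniqueness of the extremal profile.

For higher orders, Hu, Liu and Zou \cite{HLZ} found the sharp Heisenberg
inequality for the full tensor \(\nabla^mu\). In the hydrogen case they
proved the following result, where \(\mathsf P_{2j}=\Delta^j\) and
\(\mathsf P_{2j+1}=\nabla\Delta^j\).

\begin{theoremC}
For radial \(u\in C_c^\infty(\R^d)\),
\[
\|\mathsf P_{m+1}u\|_2\,\|\mathsf P_mu\|_2
\ge
\frac{d-(-1)^m}{2}\int_{\R^d}\frac{|\mathsf P_mu|^2}{|x|}\,dx,
\]
and the constant is sharp.
\end{theoremC}

This inequality sees \(u\) only through \(\Delta^ju\), and its constants are
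those of the first two orders. For \eqref{eq:HyUP} with \(m\ge2\), neither
the constant nor the symmetry of the extremals appears to have been known in
any dimension. The radial problems then have order \(2m+2\), and even the
radial sector is no longer solved by completing a square.

In this paper, we solve \eqref{eq:HyUP} for all \(d\) and \(m\). The
solution rests on a symmetrization principle that applies to a whole scale of
weights, and that shows why dimension four is the threshold in Theorem~A.

We first fix notation. Functions are complex-valued,
\(\N_0=\{0,1,2,\dots\}\), and \(\widehat u\) is the unitary Fourier
transform. We put
\[
\nu=\frac{d-1}{2},
\qquad
J_{m,s}(u)=\int_{\R^d}\frac{|\nabla^mu|^2}{|x|^s}\,dx .
\]
Extremals of \eqref{eq:HyUP} are sought in the completion
\(\mathcal X_{d,m}\) of \(C_c^\infty(\R^d)\) for the norm
\(\|\nabla^mu\|_2+\|\nabla^{m+1}u\|_2\). Let \(N_\ell\) be the dimension of
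the space \(\mathcal Y_\ell\) of spherical harmonics of degree \(\ell\) on
\(\Sp^{d-1}\). Set \(\Lambda_m=\{m,m-2,m-4,\dots\}\cap\N_0\) and
\begin{equation}\label{eq:w}
w_{m,\ell}=\frac{N_\ell\,m!\,\Gamma(d/2)}{2^m\,j!\,\Gamma(m-j+d/2)},
\qquad
\ell=m-2j\in\Lambda_m .
\end{equation}
These positive numbers add up to one. For \(\ell,n\in\N_0\), let
\(\psi_{\ell,n}\) be the function
\[
y\longmapsto(\sech y)^{\ell+d/2}\,C_n^{(\ell+\nu)}(\tanh y),
\]
normalized in \(L^2(\R)\), where \(C_n^{(\lambda)}\) is the Gegenbauer
polynomial. For each \(\ell\), the family \((\psi_{\ell,n})_{n\ge0}\) is an
orthonormal basis of \(L^2(\R)\). Hence
\begin{equation}\label{eq:S}
S_m\phi
=
\sum_{\ell\in\Lambda_m}w_{m,\ell}
\sum_{n=0}^\infty
\frac{\langle\phi,\psi_{\ell,n}\rangle}{n+\ell+\nu}\,\psi_{\ell,n}
\end{equation}
is a positive Hilbert--Schmidt operator on \(L^2(\R)\). We shall see that
its norm \(\|S_m\|\) is a simple eigenvalue with a positive eigenfunction
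\(\phi_m\). Define the radial element \(U_m\in\mathcal X_{d,m}\) by
\begin{equation}\label{eq:U}
\widehat{U_m}(\xi)
=
|\xi|^{-m-d/2}\,(1+|\xi|^2)^{-1/2}\,\phi_m(\log|\xi|).
\end{equation}

Our first main result is the following.

\begin{theorem}\label{thm:hydrogen}
Let \(d\ge2\) and \(m\in\N_0\).
\begin{itemize}
\item[\rm(i)] If \(m\) is even or \(d\ge4\), then
\[
\HH_{d,m}=\|S_m\|^{-1}.
\]
The extremals are exactly the radial functions \(aU_m(bx)\), with
\(a\in\mathbb C\setminus\{0\}\) and \(b>0\).
\item[\rm(ii)] If \(m\) is odd and \(d\in\{2,3\}\), then
\[
\HH_{d,m}=\|S_{m+1}\|^{-1}<\|S_m\|^{-1}.
\]
The extremals are exactly the functions \((a\cdot\nabla U_{m+1})(bx)\), with
\(a\in\mathbb C^d\setminus\{0\}\) and \(b>0\). None of them is radial.
\end{itemize}
\end{theorem}

For \(m\le1\), the set \(\Lambda_m\) is a singleton and
\(\|S_m\|=(m+\nu)^{-1}\). Thus \eqref{eq:first} and Theorem~A are the first
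two cases of Theorem~\ref{thm:hydrogen}. The theorem also describes how the
constants of different orders are related.

\begin{corollary}\label{cor:order}
If \(d\ge4\), then the sequence \((\HH_{d,m})_{m\ge0}\) is strictly
increasing. If \(d\in\{2,3\}\), then
\[
\HH_{d,0}<\HH_{d,1}=\HH_{d,2}<\HH_{d,3}=\HH_{d,4}<\HH_{d,5}=\HH_{d,6}<\cdots .
\]
\end{corollary}

In particular, for \(d\in\{2,3\}\), the number \(c_d^*/2\) of Theorem~B is
also the sharp constant of the third-order principle, where it is attained by
a radial function.

We turn to the symmetrization principle. For \(u\in L^2(\R^d)\), define the
radial function \(u^\#\) by
\[
\widehat{u^\#}(\xi)
=
\left(\frac1{|\Sp^{d-1}|}\int_{\Sp^{d-1}}|\widehat u(|\xi|\omega)|^2\,d\omega\right)^{1/2}.
\]
This operation preserves every Sobolev norm built on \(L^2\). We work in the
class \(\mathcal Z\) of functions \(u\) such that
\((1+|x|)\nabla^ju\in L^2\) for all \(j\in\N_0\). This class contains the
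Schwartz functions and is stable under \(u\mapsto u^\#\). For
\(-2<s<d\), put
\begin{equation}\label{eq:Theta}
\Theta_m(s)
=
2^{-s}\sum_{\ell\in\Lambda_m}w_{m,\ell}\,
\frac{\Gamma\bigl(\frac{2\ell+d-s}{4}\bigr)^2}{\Gamma\bigl(\frac{2\ell+d+s}{4}\bigr)^2}.
\end{equation}

\begin{theorem}\label{thm:sym}
Let \(d\ge2\), \(m\in\N_0\), \(-2<s<d\) and \(s\ne0\). Consider the
inequality
\begin{equation}\label{eq:sym}
s\,J_{m,s}(u)\le s\,J_{m,s}(u^\#)
\qquad\text{for every }u\in\mathcal Z .
\end{equation}
\begin{itemize}
\item[\rm(i)] If \(m\) is even, then \eqref{eq:sym} holds.
\item[\rm(ii)] If \(m\) is odd, then \(\Theta_m-\Theta_{m+1}\) has exactly
one zero \(s_{d,m}\) in \((d-3,d-2)\), and \eqref{eq:sym} holds if and only
if \(s\le s_{d,m}\).
\item[\rm(iii)] As \(m\to\infty\) through odd values, \(s_{d,m}\to d-3\).
Hence \eqref{eq:sym} holds for all \(m\) if and only if \(s\le d-3\).
\item[\rm(iv)] When \eqref{eq:sym} holds, equality occurs only if \(u\) is a
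constant multiple of \(u^\#\).
\end{itemize}
\end{theorem}

Thus a single operation increases the integrals with singular weights and
decreases those with growing weights, for derivatives of all orders
simultaneously. This yields a reduction to radial functions in Lin's
inequalities.

\begin{corollary}\label{cor:Lin}
Let \(d\ge3\), \(m,m_1,m_2\in\N_0\), \(\theta\in[0,1]\) and
\(\alpha_1,\alpha_2\in[0,2]\). Assume that \(0\le s\le d-3\), or that \(m\)
is even and \(0\le s<d\). Then the best constant \(C\in(0,\infty]\) in
\[
\int_{\R^d}\frac{|\nabla^mu|^2}{|x|^s}\,dx
\le
C\left(\int_{\R^d}|x|^{\alpha_1}|\nabla^{m_1}u|^2\,dx\right)^{\theta}
\left(\int_{\R^d}|x|^{\alpha_2}|\nabla^{m_2}u|^2\,dx\right)^{1-\theta},
\qquad u\in C_c^\infty(\R^d),
\]
does not change if \(u\) is required to be radial.
\end{corollary}

The same analysis identifies the constants in the dilation-invariant
inequalities.

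\begin{corollary}\label{cor:Pitt}
Let \(d\ge2\), \(m\in\N_0\) and \(0<s<d\). The best constant in
\[
\int_{\R^d}\frac{|\nabla^mu|^2}{|x|^s}\,dx
\le C\int_{\R^d}|\xi|^{2m+s}|\widehat u|^2\,d\xi,
\qquad u\in\mathcal S(\R^d),
\]
is \(\Theta_m(s)\) if \(m\) is even or \(s\le s_{d,m}\), and
\(\Theta_{m+1}(s)\) otherwise.
\end{corollary}

For \(s=2\) and \(d\ge3\), this is the Hardy--Rellich inequality of order
\(m+1\), with
\(\Theta_m(2)=\sum_\ell w_{m,\ell}(\ell+d/2-1)^{-2}\). When \(m=1\), it
returns the known values \(1/C=25/36\) for \(d=3\), \(1/C=3\) for \(d=4\),
and \(1/C=d^2/4\) for \(d\ge5\); see \cite{TZ,Beckner}. The critical
dimension four of the hydrogen problem and the critical dimension five of the
Hardy--Rellich problem are therefore both instances of \(d=s+3\).

Theorem~\ref{thm:hydrogen} will be deduced from a result on general kinetic
energies. Let \(0<s<d\). We call a continuous function
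\(T:(0,\infty)\to(0,\infty)\) \emph{admissible} if
\(\rho^{-2m-s}T(\rho)\to\infty\) as \(\rho\to0\) and as \(\rho\to\infty\).
Let \(\mathcal X_T\) be the Hilbert space of those \(u\), identified with the
measurable function \(\widehat u\), for which
\[
E_T(u)=\int_{\R^d}T(|\xi|)\,|\widehat u(\xi)|^2\,d\xi<\infty .
\]
For such \(u\), the tensor \(\nabla^mu\) is defined by its Fourier transform
\((i\xi)^{\otimes m}\widehat u\). It lies in
\(\dot H^{s/2}\subset L^{2d/(d-s)}\).

\begin{theorem}\label{thm:ground}
Let \(d\ge2\), \(m\in\N_0\), \(0<s<d\), and let \(T\) be admissible. Then
\(J_{m,s}/E_T\) attains its supremum on \(\mathcal X_T\setminus\{0\}\).
\begin{itemize}
\item[\rm(i)] If \(m\) is even or \(s\le s_{d,m}\), then the maximizer is
unique up to a constant factor, and it is radial.
\item[\rm(ii)] If \(m\) is odd and \(s\ge d-2\), then there is a positive
function \(g\) such that the maximizers are given by
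\(\widehat u(\xi)=(a\cdot\xi)g(|\xi|)\), \(a\in\mathbb C^d\setminus\{0\}\).
\item[\rm(iii)] If \(m\) is odd and \(s>s_{d,m}\), then the conclusion of
{\rm(ii)} holds for some admissible \(T\).
\end{itemize}
\end{theorem}

For integer \(s\), parts (i) and (ii) cover all cases, so that the symmetry
of the ground state does not depend on the kinetic energy. For odd \(m\) and
\(s_{d,m}<s<d-2\), the proof reduces the question to a comparison of two
operator norms, which we do not carry out for a general \(T\).

We have no closed formula for \(\|S_m\|\) when \(m\ge2\), but
\eqref{eq:S} makes it computable. For \(L\in\N_0\), let \(\lambda_{m,L}\) be
the largest eigenvalue of the Gram matrix of the finitely many vectors
\begin{equation}\label{eq:v}
\left(\frac{w_{m,\ell}}{n+\ell+\nu}\right)^{1/2}\psi_{\ell,n},
\qquad \ell\in\Lambda_m,\quad 0\le n\le L .
\end{equation}
The entries of this matrix are finite sums of Beta integrals. Set also
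\[
\Sigma_m=\sum_{\ell\in\Lambda_m}\frac{w_{m,\ell}}{\ell+\nu}.
\]

\begin{theorem}\label{thm:quant}
Put \(m^*=m+1\) if \(m\) is odd and \(d\in\{2,3\}\), and \(m^*=m\) otherwise.
\begin{itemize}
\item[\rm(i)] For every \(L\in\N_0\),
\[
\lambda_{m^*,L}
\le\frac1{\HH_{d,m}}
\le\min\left\{\Sigma_{m^*},\ \lambda_{m^*,L}+\frac1{L+1+\nu}\right\}.
\]
\item[\rm(ii)] As \(m\to\infty\), we have \(\Sigma_{m^*}\HH_{d,m}\to1\), and
\[
\HH_{2,m}\sim\frac{\sqrt{2\pi m}}{\log m},
\qquad\qquad
\HH_{d,m}\sim\frac{\Gamma\bigl(\frac{d-1}2\bigr)}{\Gamma\bigl(\frac{d-2}2\bigr)}\,\sqrt{2m}
\quad\text{for }d\ge3 .
\]
\end{itemize}
\end{theorem}

Let us describe the method and its sources. In Fourier variables,
\(J_{m,s}\) is a convolution form on the cylinder \(\R\times\Sp^{d-1}\), and
the order \(m\) enters only through a factor \((\omega\cdot\omega')^m\).
Beckner \cite{Beckner} used this representation for Pitt's inequality with
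gradients and iterated gradients. The case \(m=1\) of
Corollary~\ref{cor:Pitt} is his, and the role of the exponents \(d-3\) and
\(d-2\) is visible in that case. The scalar symbols are those of Yafaev
\cite{Yafaev}, and the identity \eqref{eq:gsr} below is a ground state
representation in the manner of Frank, Lieb and Seiringer \cite{FLS}. The
basis \(\psi_{\ell,n}\) comes from Fock's treatment of the hydrogen atom
\cite{Fock}, and the linearization by scaling is used as in \cite{HY1,JS}.
The splitting \eqref{eq:S} extends the two Coulomb channels of \cite{HY2}.
Heisenberg inequalities have been treated on the Fourier side in
\cite{DLLN}, and a different Fourier rearrangement was introduced by Lenzmann
and Sok \cite{LS}.

The new step is the comparison of the radial sector with the first non-radial
sector, at every frequency and every order (Lemma~\ref{L:key}). The symbols
are combinations of about \(m/2\) ratios of Gamma functions, and their
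difference has alternating signs. We write it instead as the integral of a
power series with positive coefficients, and read the threshold from the
ratio of two consecutive coefficients.

Section~\ref{sec2} contains the functional setting. Section~\ref{sec3}
diagonalizes \(J_{m,s}\) and gives an exact formula for the effect of
symmetrization. Section~\ref{sec4} compares the first two sectors and proves
Theorem~\ref{thm:sym} with Corollaries~\ref{cor:Lin} and~\ref{cor:Pitt}.
Theorems~\ref{thm:ground} and~\ref{thm:hydrogen} and
Corollary~\ref{cor:order} are proved in Section~\ref{sec5}, and
Theorem~\ref{thm:quant} in Section~\ref{sec6}.

\section{Functional framework and linearization}\label{sec2}

Let \(d\ge2\), \(m\in\N_0\) and \(-2<s<d\). Set
\begin{equation}\label{eq:beta}
\beta=\frac{d-s}{2},
\qquad
\kappa_s=\frac{\Gamma(\beta)}{2^s\pi^{d/2}\,\Gamma(s/2)} .
\end{equation}
Then \(\beta>0\), \(\beta+s>0\), and \(\kappa_s\) has the sign of \(s\). On
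the cylinder \(\mathscr C=\R\times\Sp^{d-1}\), we define the \emph{profile}
of \(u\) by
\begin{equation}\label{eq:profile}
f(y,\omega)=e^{(m+(d+s)/2)y}\,\widehat u(e^y\omega).
\end{equation}
We regard \(f\) as a function of \(y\) with values in \(L^2(\Sp^{d-1})\), and
write
\[
F(y)=\|f(y)\|,
\qquad
\widetilde f(\tau)=\frac1{\sqrt{2\pi}}\int_\R e^{-i\tau y}f(y)\,dy .
\]
The profile of \(u^\#\) is \(|\Sp^{d-1}|^{-1/2}F\), and
\begin{equation}\label{eq:ET}
E_T(u)=\int_\R W(y)\,\|f(y)\|^2\,dy,
\qquad
W(y)=e^{-(2m+s)y}\,T(e^y).
\end{equation}

\begin{lemma}\label{L:Z}
If \(u\in\mathcal Z\), then \(u^\#\in\mathcal Z\) and \(f\in H^1(\mathscr C)\).
\end{lemma}

\begin{proof}
By Plancherel's theorem, \(u\in\mathcal Z\) if and only if
\(\widehat u\in H^1(\R^d)\) and
\[
\int_{\R^d}(1+|\xi|)^n\bigl(|\widehat u|^2+|\nabla\widehat u|^2\bigr)\,d\xi<\infty,
\qquad n\in\N_0 .
\]
The map \(\rho\mapsto\widehat u(\rho\,\cdot)\in L^2(\Sp^{d-1})\) is locally
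absolutely continuous on \((0,\infty)\), and the derivative of its norm is
bounded by the norm of its derivative. Hence these integrals do not increase
when \(u\) is replaced by \(u^\#\). The origin is removable for \(H^1\),
because \(d\ge2\). Thus \(u^\#\in\mathcal Z\). Moreover,
\[
\|f\|_{H^1(\mathscr C)}^2
\le C\int_{\R^d}|\xi|^{2m+s}\bigl(|\widehat u|^2+|\xi|^2|\nabla\widehat u|^2\bigr)\,d\xi .
\]
Since \(2m+s>-2\), this is finite by the inequalities of H\"older and
Sobolev.
\end{proof}

For the hydrogen problem we take
\begin{equation}\label{eq:Thyd}
s=1,
\qquad
T(\rho)=\tfrac12\bigl(\rho^{2m}+\rho^{2m+2}\bigr),
\qquad\text{so that}\qquad
W(y)=\cosh y .
\end{equation}
Note that \(W\) does not depend on \(m\). Functions with
\(\widehat u\in C_c^\infty(\R^d\setminus\{0\})\) are dense in
\(\mathcal X_T\) and belong to \(\mathcal S(\R^d)\). Hence
\(\mathcal X_{d,m}=\mathcal X_T\). By \eqref{eq:first}, the form \(J_{m,1}\)
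is continuous on this space, so \eqref{eq:HyUP} extends to it with the same
best constant.

\begin{proposition}\label{P:lin}
With the choice \eqref{eq:Thyd},
\[
\frac1{\HH_{d,m}}=\sup_{u\in\mathcal X_{d,m}\setminus\{0\}}\frac{J_{m,1}(u)}{E_T(u)},
\]
and the extremals of \eqref{eq:HyUP} are the dilates of the maximizers of
this quotient.
\end{proposition}

\begin{proof}
For \(u_b(x)=u(bx)\), \(b>0\), we have
\[
\frac{E_T(u_b)}{J_{m,1}(u_b)}
=
\frac{b\,\|\nabla^{m+1}u\|_2^2+b^{-1}\|\nabla^mu\|_2^2}{2J_{m,1}(u)} .
\]
The minimum over \(b\) is attained and equals the dilation-invariant quotient
\(\|\nabla^{m+1}u\|_2\|\nabla^mu\|_2/J_{m,1}(u)\). Both assertions follow.
\end{proof}

\section{Spherical harmonic reduction}\label{sec3}

In this section, \(-2<s<d\) and \(s\ne0\). Let \(\Pi_k\) be the orthogonal
projection onto \(\mathcal Y_k\), and let \(P_k\) be the zonal polynomial of
degree \(k\), normalized by \(P_k(1)=1\). On \((-1,1)\), put
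\[
d\varrho(t)=|\Sp^{d-2}|\,(1-t^2)^{(d-3)/2}\,dt .
\]
We use the following facts from \cite{Muller}. The kernel of \(\Pi_k\) is
\(N_k|\Sp^{d-1}|^{-1}P_k(\omega\cdot\omega')\). The \(P_k\) are orthogonal in
\(L^2(d\varrho)\), with squared norms \(|\Sp^{d-1}|/N_k\). By the Funk--Hecke
formula, an integrable kernel \(K(\omega\cdot\omega')\) acts on
\(\mathcal Y_k\) as multiplication by \(\int KP_k\,d\varrho\). Finally,
\begin{equation}\label{eq:rec}
tP_k=(1-r_k)P_{k+1}+r_kP_{k-1},
\qquad
r_0=0,\quad r_k=\frac{k}{2k+d-2}\quad(k\ge1).
\end{equation}
Iterating \eqref{eq:rec} gives
\[
t^mP_k(t)=\sum_{\ell}p_m(k,\ell)P_\ell(t),
\]
where the coefficients are nonnegative, vanish for \(|\ell-k|>m\), and add up
to one. The classical expansion of \(t^m\) in Gegenbauer polynomials
\cite[\S18.18]{NIST} says that \(p_m(0,\ell)=w_{m,\ell}\) for
\(\ell\in\Lambda_m\), the other coefficients being zero.

For \(\tau\in\R\), define
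\[
\mu_\ell(\tau)
=2^{-s}\left|\frac{\Gamma\bigl(\frac{\ell+\beta+i\tau}{2}\bigr)}
{\Gamma\bigl(\frac{\ell+\beta+s+i\tau}{2}\bigr)}\right|^2,
\qquad
M_{m,k}=\sum_\ell p_m(k,\ell)\,\mu_\ell,
\qquad
M_m=M_{m,0}.
\]
By Stirling's formula,
\begin{equation}\label{eq:stirling}
|\ell+i\tau|^{s}\,\mu_\ell(\tau)\longrightarrow1
\qquad\text{as }|\ell+i\tau|\to\infty .
\end{equation}
Since \(P_1(t)=t\), we have
\begin{equation}\label{eq:shift}
M_{m,1}=M_{m+1},
\qquad
M_m(0)=\Theta_m(s).
\end{equation}
The first identity says that the first non-radial sector of one order is the
radial sector of the next.

\begin{proposition}\label{P:diag}
Assume that \(u\in\mathcal Z\), or that \(s>0\) and \(f\in L^2(\mathscr C)\).
Then
\begin{equation}\label{eq:diag}
J_{m,s}(u)=\sum_{k=0}^\infty\int_\R M_{m,k}(\tau)\,\|\Pi_k\widetilde f(\tau)\|^2\,d\tau .
\end{equation}
\end{proposition}

\begin{proof}
Suppose first that \(f\in C_c^\infty(\mathscr C)\) and \(m=0\). Let
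\(Y\in\mathcal Y_\ell\) and \(\zeta=s/2+i\tau\), so that \(|\re\zeta|<d/2\).
Bochner's formula \cite[Chapter~IV, Theorem~4.1]{SW} gives
\[
\int_{\R^d}u(x)|x|^{-\frac d2-\zeta}\,Y\Bigl(\frac x{|x|}\Bigr)dx
=
i^\ell\,2^{-\zeta}\,
\frac{\Gamma\bigl(\frac{\ell+d/2-\zeta}2\bigr)}{\Gamma\bigl(\frac{\ell+d/2+\zeta}2\bigr)}
\int_{\R^d}\widehat u(\xi)|\xi|^{-\frac d2+\zeta}\,Y\Bigl(\frac\xi{|\xi|}\Bigr)d\xi .
\]
Up to the factor \(\sqrt{2\pi}\), the left-hand side is the \(Y\)-component
of the transform of \(e^{\beta y}u(e^y\omega)\) at \(\tau\), and the last
integral is the \(Y\)-component of \(\widetilde f(-\tau)\). The factor
between them has squared modulus \(\mu_\ell(\tau)\), which is even in
\(\tau\). Plancherel's theorem on \(\mathscr C\) now gives \eqref{eq:diag}.

For general \(m\), we apply this to each derivative
\(\partial_{i_1}\cdots\partial_{i_m}u\), whose profile of order zero is
\(i^m\omega_{i_1}\cdots\omega_{i_m}f\). For \(h\in L^2(\Sp^{d-1})\), the
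Funk--Hecke formula and the orthogonality of the \(P_\ell\) give
\begin{align*}
\sum_{i_1,\dots,i_m}\|\Pi_\ell(\omega_{i_1}\cdots\omega_{i_m}h)\|^2
&=\frac{N_\ell}{|\Sp^{d-1}|}\iint(\omega\cdot\omega')^mP_\ell(\omega\cdot\omega')\,
h(\omega)\overline{h(\omega')}\,d\omega\,d\omega'\\
&=\sum_kp_m(k,\ell)\,\|\Pi_kh\|^2 .
\end{align*}
We take \(h=\widetilde f(\tau)\), multiply by \(\mu_\ell(\tau)\), sum over
\(\ell\) and integrate. This proves \eqref{eq:diag} for
\(f\in C_c^\infty(\mathscr C)\).

By \eqref{eq:stirling}, the right-hand side of \eqref{eq:diag} is continuous
on \(L^2(\mathscr C)\) if \(s>0\), and on \(H^1(\mathscr C)\) if \(s<0\).
Using Lemma~\ref{L:Z}, we approximate \(f\) in this space by
\(f_n\in C_c^\infty(\mathscr C)\), obtained by a cutoff in \(y\) followed by
smoothing. The corresponding tensors \(\nabla^mu_n\) form a Cauchy sequence
in \(L^2(|x|^{-s}dx)\). They converge to \(\nabla^mu\), in \(\dot H^{s/2}\)
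if \(s>0\), and in \(L^2\) if \(s<0\). Hence \eqref{eq:diag} passes to the
limit.
\end{proof}

Next we represent the symbols by integrals. Put
\[
R(y,t)=(2\cosh y-2t)^{-\beta},
\]
and, for \(-1\le t<1\) and \(y\ne0\), respectively,
\[
g_{\beta,\tau}(t)=\int_\R\cos(\tau y)R(y,t)\,dy,
\qquad
K_m(y)=\int_{-1}^1t^mR(y,t)\,d\varrho(t).
\]
We have
\begin{equation}\label{eq:Kpos}
K_m(y)>0,\qquad y\ne0 .
\end{equation}
This is clear for even \(m\). For odd \(m\), it follows from
\(R(y,t)>R(y,-t)\), \(0<t<1\). Finally, set
\[
D_{m,k}(\tau)=\int_{-1}^1t^m\bigl(1-P_k(t)\bigr)g_{\beta,\tau}(t)\,d\varrho(t).
\]

\begin{lemma}\label{L:rep}
For all \(m,k\in\N_0\) and \(\tau\in\R\),
\begin{align}
M_m(\tau)-M_{m,k}(\tau)&=\kappa_s\,D_{m,k}(\tau),\label{eq:repA}\\
M_m(0)-M_m(\tau)&=\kappa_s\int_\R(1-\cos\tau y)K_m(y)\,dy .\label{eq:repB}
\end{align}
If \(s>0\), then \(K_m\in L^1(\R)\), and the Fourier multiplier
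\(M_m(-i\partial_y)\) is convolution with \(\kappa_sK_m\).
\end{lemma}

\begin{proof}
The function \(R(y,\omega\cdot\omega')\) decays exponentially in \(|y|\).
Near its singular point it behaves like the distance on \(\mathscr C\) raised
to the power \(s-d\). Hence \(R\) is integrable for \(d\varrho\,dy\) if
\(s>0\), and \(\min\{1,y^2+1-t\}R\) is integrable if \(s>-2\).

Let \(s>0\), and let \(u\) have a profile \(f\in C_c^\infty(\mathscr C)\) of
order zero. The Fourier transform of \(|x|^{-s}\) gives
\begin{equation}\label{eq:Riesz}
J_{0,s}(u)
=\kappa_s\iint\frac{\widehat u(\xi)\overline{\widehat u(\eta)}}{|\xi-\eta|^{2\beta}}\,d\xi\,d\eta
=\kappa_s\iint_{\mathscr C\times\mathscr C}R(y-y',\omega\cdot\omega')\,
f(y,\omega)\overline{f(y',\omega')} .
\end{equation}
Comparing with \eqref{eq:diag} through the Funk--Hecke formula, we obtain
\[
\mu_\ell(\tau)=\kappa_s\iint P_\ell(t)\cos(\tau y)R(y,t)\,d\varrho(t)\,dy .
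\]
Averaging with the weights \(p_m(0,\ell)\) proves the last assertion of the
lemma. We also obtain
\begin{equation}\label{eq:cont}
\mu_0(0)-\mu_\ell(\tau)
=\kappa_s\iint\bigl(1-P_\ell(t)\cos\tau y\bigr)R(y,t)\,d\varrho(t)\,dy .
\end{equation}
Write each squared modulus in \(\mu_\ell\) as the product of the factors with
\(+i\tau\) and \(-i\tau\). Since
\(|1-P_\ell(t)\cos\tau y|\le C\min\{1,y^2+1-t\}\), both sides of
\eqref{eq:cont} are then holomorphic for \(-2<\re s<d\). Hence
\eqref{eq:cont} holds for all \(-2<s<d\). Averaging with the weights
\(p_m(k,\ell)\) yields
\[
\mu_0(0)-M_{m,k}(\tau)
=\kappa_s\iint\bigl(1-t^mP_k(t)\cos\tau y\bigr)R(y,t)\,d\varrho(t)\,dy .
\]
Both \eqref{eq:repA} and \eqref{eq:repB} follow by subtraction and Fubini's
theorem.
\end{proof}

The next lemma disposes of all sectors \(k\ge2\).

\begin{lemma}\label{L:two}
For all \(m,k\in\N_0\) and \(\tau\in\R\),
\[
s\,M_{m,k+2}(\tau)<s\,M_{m,k}(\tau).
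\]
\end{lemma}

\begin{proof}
For \(m=0\), this follows from
\[
\frac{\mu_{k+2}(\tau)}{\mu_k(\tau)}
=\frac{(k+\beta)^2+\tau^2}{(k+\beta+s)^2+\tau^2}.
\]
By \eqref{eq:rec},
\begin{equation}\label{eq:Mrec}
M_{m+1,k}=(1-r_k)M_{m,k+1}+r_kM_{m,k-1},
\qquad 0\le r_k<1 .
\end{equation}
If the claim holds for \(m\), then \eqref{eq:Mrec} gives
\(sM_{m+1,k+2}<sM_{m,k+1}\le sM_{m+1,k}\). The lemma follows by induction.
\end{proof}

\begin{proposition}\label{P:identity}
For every \(u\in\mathcal Z\),
\begin{equation}\label{eq:identity}
\begin{aligned}
\frac{J_{m,s}(u^\#)-J_{m,s}(u)}{\kappa_s}
={}&\sum_{k=1}^\infty\int_\R D_{m,k}(\tau)\,\|\Pi_k\widetilde f(\tau)\|^2\,d\tau\\
&+\iint_{\R^2}K_m(y-y')\Bigl(F(y)F(y')-\re\langle f(y),f(y')\rangle\Bigr)dy\,dy' .
\end{aligned}
\end{equation}
The double integral is nonnegative. It vanishes if and only if
\(f(y)=F(y)h\) almost everywhere, for a fixed unit vector
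\(h\in L^2(\Sp^{d-1})\).
\end{proposition}

\begin{proof}
Plancherel's theorem gives
\[
\int_\R\|f(y+z)-f(y)\|^2\,dy=2\int_\R(1-\cos\tau z)\|\widetilde f(\tau)\|^2\,d\tau .
\]
Hence, by \eqref{eq:repB}, \eqref{eq:Kpos} and Tonelli's theorem,
\begin{equation}\label{eq:gsr}
\int_\R M_m\|\widetilde f\|^2\,d\tau
=M_m(0)\int_\R F^2\,dy
-\frac{\kappa_s}2\iint K_m(y-y')\,\|f(y)-f(y')\|^2\,dy\,dy' .
\end{equation}
All terms are finite, by Lemma~\ref{L:Z} and \eqref{eq:stirling}. The same
formula holds with \(F\) in place of \(f\), and its left-hand side is then
\(J_{m,s}(u^\#)\). Moreover,
\[
\|f(y)-f(y')\|^2-|F(y)-F(y')|^2
=2\bigl(F(y)F(y')-\re\langle f(y),f(y')\rangle\bigr).
\]
Therefore \(J_{m,s}(u^\#)-\int M_m\|\widetilde f\|^2\,d\tau\) is \(\kappa_s\)
times the double integral in \eqref{eq:identity}. By \eqref{eq:diag} and
\eqref{eq:repA}, the difference
\(\int M_m\|\widetilde f\|^2\,d\tau-J_{m,s}(u)\) is \(\kappa_s\) times the
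series. The last assertions follow from \eqref{eq:Kpos} and the
Cauchy--Schwarz inequality, with its equality case.
\end{proof}

\section{Comparison of the first two sectors}\label{sec4}

It remains to find the sign of \(D_{m,1}\). To display its dependence on
\(\beta\), we write
\[
\delta_m(\beta,\tau)=\int_{-1}^1t^m(1-t)\,g_{\beta,\tau}(t)\,d\varrho(t),
\qquad 0<\beta<\frac d2+1 .
\]
By the bounds in the proof of Lemma~\ref{L:rep}, this function is finite and
continuous on the whole range, including \(\beta=d/2\).

\subsection{The threshold}

\begin{lemma}\label{L:series}
Let \(\beta>0\), \(\tau\in\R\) and \(z=(1+t)/2\in[0,1)\). Then
\[
g_{\beta,\tau}(t)=\sum_{n=0}^\infty c_n(\beta,\tau)z^n,
\]
where \(c_n>0\) and
\begin{equation}\label{eq:ratio}
\frac{c_{n+1}(\beta,\tau)}{c_n(\beta,\tau)}
=\frac{(n+\beta)^2+\tau^2}{(n+1)(n+\beta+\frac12)} .
\end{equation}
\end{lemma}

\begin{proof}
We have \(2\cosh y-2t=4(\cosh^2(y/2)-z)\). We expand \(R\) by the binomial
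series and use the Beta integral
\[
\int_\R\frac{\cos\tau y}{\cosh^{2a}(y/2)}\,dy=\frac{4^a\,|\Gamma(a+i\tau)|^2}{\Gamma(2a)},
\qquad a>0 .
\]
Termwise integration is justified by comparison with \(\tau=0\). It gives
\begin{equation}\label{eq:cn}
c_n(\beta,\tau)
=\frac{4^n\,\Gamma(\beta+n)\,|\Gamma(\beta+n+i\tau)|^2}{n!\,\Gamma(\beta)\,\Gamma(2\beta+2n)},
\end{equation}
and \eqref{eq:ratio} follows.
\end{proof}

\begin{lemma}\label{L:key}
Let \(m\) be odd, and let \(\beta,\beta'\in(0,d/2+1)\).
\begin{itemize}
\item[\rm(i)] If \(\beta\ge3/2\), then \(\delta_m(\beta,\tau)>0\) for every
\(\tau\in\R\).
\item[\rm(ii)] If \(\beta\le1\), then \(K_m(y)<K_{m+1}(y)\) for every
\(y\ne0\), and \(\delta_m(\beta,0)<0\).
\item[\rm(iii)] If \(\delta_m(\beta,0)\ge0\), \(\beta'\ge\beta\) and
\((\beta',\tau)\ne(\beta,0)\), then \(\delta_m(\beta',\tau)>0\).
\item[\rm(iv)] If \(\beta<3/2\) is fixed, then \(\delta_m(\beta,0)<0\) for
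all sufficiently large odd \(m\).
\end{itemize}
\end{lemma}

\begin{proof}
Put \(G(t)=(1-t)g_{\beta,\tau}(t)\). Since \(m\) is odd,
\begin{equation}\label{eq:fold}
\delta_m(\beta,\tau)=\int_0^1t^m\bigl(G(t)-G(-t)\bigr)\,d\varrho(t).
\end{equation}

(i) If \(\beta\ge3/2\), then
\[
(n+\beta)^2+\tau^2
>\bigl(n+\beta-\tfrac12\bigr)\bigl(n+\beta+\tfrac12\bigr)
\ge(n+1)\bigl(n+\beta+\tfrac12\bigr).
\]
By \eqref{eq:ratio}, the sequence \((c_n)\) is strictly increasing. Hence
\[
G(t)=2c_0+2\sum_{n=1}^\infty(c_n-c_{n-1})z^n
\]
is strictly increasing in \(t\), and \eqref{eq:fold} is positive.

(ii) For \(0<t<1\), \(y\ne0\) and \(\beta\le1\),
\[
\frac{R(y,-t)}{R(y,t)}
=\left(\frac{\cosh y-t}{\cosh y+t}\right)^{\beta}
\ge\frac{\cosh y-t}{\cosh y+t}
>\frac{1-t}{1+t}.
\]
Therefore
\[
K_m(y)-K_{m+1}(y)
=\int_0^1t^m\bigl((1-t)R(y,t)-(1+t)R(y,-t)\bigr)\,d\varrho(t)<0 .
\]
Integration in \(y\) gives \(\delta_m(\beta,0)<0\).

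(iii) Let \(a_n=c_n(\beta',\tau)\) and \(b_n=c_n(\beta,0)\). The right-hand
side of \eqref{eq:ratio} is strictly increasing in \(\beta\) and in
\(\tau^2\). Hence \(a_n/b_n\) is strictly increasing in \(n\). For
\(A=\sum a_nz^n\) and \(B=\sum b_nz^n\), it follows that
\[
A'B-AB'=\sum_{n>k}(n-k)(a_nb_k-a_kb_n)z^{n+k-1}>0 .
\]
Thus \(q(t)=g_{\beta',\tau}(t)/g_{\beta,0}(t)\) is positive and strictly
increasing on \((-1,1)\). Since \(m\) is odd, \(t^m(q(t)-q(0))>0\) for
\(t\ne0\). Consequently,
\[
\delta_m(\beta',\tau)-q(0)\,\delta_m(\beta,0)
=\int_{-1}^1t^m\bigl(q(t)-q(0)\bigr)(1-t)\,g_{\beta,0}(t)\,d\varrho(t)>0 .
\]

(iv) Take \(\tau=0\). By \eqref{eq:cn} and Stirling's formula,
\(c_n=O(n^{\beta-3/2})\), so \(c_n\to0\). Hence
\(G(t)=2(1-z)\sum c_nz^n\to0\) as \(t\to1\), whereas \(G(-1)=2c_0>0\). The
function \(G(t)-G(-t)\) therefore extends continuously to \([0,1]\), with a
negative value at \(t=1\). The probability measures on \([0,1]\) proportional
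to \(t^md\varrho\) converge weakly to the Dirac mass at \(1\). Hence
\eqref{eq:fold} is negative for large \(m\).
\end{proof}

Let \(m\) be odd. By parts (i)--(iii), the function \(\delta_m(\cdot,0)\) has
a unique zero \(\beta_m\), this zero lies in \((1,3/2)\), and
\(\delta_m(\beta,0)<0\) for \(\beta<\beta_m\). We set
\begin{equation}\label{eq:sdm}
s_{d,m}=d-2\beta_m\in(d-3,d-2).
\end{equation}

\begin{proposition}\label{P:sign}
Let \(-2<s<d\) and \(s\ne0\). If \(m\) is even or \(s\le s_{d,m}\), then
\[
D_{m,k}(\tau)>0,\qquad k\ge1,\quad\tau\ne0 .
\]
If \(m\) is odd and \(s>s_{d,m}\), then \(D_{m,1}(0)<0\).
\end{proposition}

\begin{proof}
We have \(D_{m,1}(\tau)=\delta_m(\beta,\tau)\). For even \(m\), this is
positive because \(g_{\beta,\tau}>0\) by Lemma~\ref{L:series}. For odd \(m\),
the assertions about \(D_{m,1}\) follow from the definition of \(\beta_m\)
and Lemma~\ref{L:key}(iii). Finally, \(D_{m,0}=0\), and
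\(D_{m,k+2}>D_{m,k}\) by \eqref{eq:repA} and Lemma~\ref{L:two}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sym}}

\begin{proof}
By \eqref{eq:shift} and \eqref{eq:repA},
\[
\Theta_m(s)-\Theta_{m+1}(s)=\kappa_s\,\delta_m(\beta,0).
\]
Since \(\kappa_s\ne0\) on \((d-3,d-2)\), the number \eqref{eq:sdm} is the
only zero of \(\Theta_m-\Theta_{m+1}\) in this interval when \(m\) is odd.

Assume that \(m\) is even or \(s\le s_{d,m}\). By
Proposition~\ref{P:sign}, both terms on the right of \eqref{eq:identity} are
nonnegative. As \(\kappa_s\) has the sign of \(s\), this proves
\eqref{eq:sym}. If equality holds and \(u\ne0\), the first term shows that
\(f\) does not depend on \(\omega\). The second shows that \(f=Fh\) with
\(h\) fixed. Thus \(h\) is constant, and \(u\) is a multiple of \(u^\#\).

Assume now that \(m\) is odd and \(s>s_{d,m}\). Fix a nonnegative
\(\chi\in C_c^\infty(\R)\) with \(\|\chi\|_2=1\), and a unit vector
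\(Y\in\mathcal Y_1\). Let \(u_\varepsilon\) be the Schwartz function with
profile \(\varepsilon^{1/2}\chi(\varepsilon y)Y(\omega)\). The double
integral in \eqref{eq:identity} vanishes, and the series equals
\[
\int_\R D_{m,1}(\varepsilon\tau)\,|\widetilde\chi(\tau)|^2\,d\tau .
\]
The function \(D_{m,1}\) is continuous and has at most polynomial growth.
Hence this integral tends to \(D_{m,1}(0)<0\) as \(\varepsilon\to0\), and
\eqref{eq:sym} fails. We have proved (i), (ii) and (iv).

By Lemma~\ref{L:key}(iv), \(\beta_m\to3/2\). In view of \eqref{eq:sdm}, this
gives (iii).
\end{proof}

\subsection{Proof of Corollary~\ref{cor:Lin}}

\begin{proof}
Let \(u\in C_c^\infty(\R^d)\). Theorem~\ref{thm:sym} gives
\[
J_{m,s}(u)\le J_{m,s}(u^\#),
\qquad
J_{m_i,-\alpha_i}(u^\#)\le J_{m_i,-\alpha_i}(u),\quad i=1,2 .
\]
Indeed, all the negative exponents lie below \(d-3\). For the exponent zero
there is equality, by Plancherel's theorem. The case \(\alpha_i=2\) follows
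by letting \(\alpha_i\uparrow2\), since \(u,u^\#\in\mathcal Z\).

The function \(u^\#\) is smooth and radial. If \(\chi\in C_c^\infty(\R^d)\)
is radial and equal to one near the origin, then
\[
(1+|x|)\,\nabla^j\bigl(u^\#-\chi(\cdot/n)u^\#\bigr)\longrightarrow0
\qquad\text{in }L^2,\quad j\in\N_0 .
\]
These differences vanish on the unit ball for large \(n\), so all three
integrals converge. Thus the radial constant is at least the unrestricted
one, and the reverse inequality is trivial.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:Pitt}}

\begin{proof}
The integral on the right-hand side equals \(\|f\|_{L^2(\mathscr C)}^2\). By
\eqref{eq:diag}, the best constant is \(\sup_{k,\tau}M_{m,k}(\tau)\). By
Lemma~\ref{L:two} and \eqref{eq:shift}, only \(M_m\) and \(M_{m+1}\) compete.
By \eqref{eq:repB} and \eqref{eq:Kpos}, each is largest at \(\tau=0\). The
constant is therefore \(\max\{\Theta_m(s),\Theta_{m+1}(s)\}\).
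Proposition~\ref{P:sign}, with continuity at \(\tau=0\), decides which value
is larger.
\end{proof}

\section{Spectral characterization and extremal functions}\label{sec5}

In this section, \(0<s<d\) and \(T\) is admissible. The weight \(W\) in
\eqref{eq:ET} is continuous and positive, and tends to infinity as
\(|y|\to\infty\). On \(L^2(\R)\), define
\[
A_{m,k}=W^{-1/2}\,M_{m,k}(-i\partial_y)\,W^{-1/2}.
\]

\subsection{The sector operators}

\begin{lemma}\label{L:A}
The operators \(A_{m,k}\) are positive and compact, and have the following
properties.
\begin{itemize}
\item[\rm(i)] For \(k\in\{0,1\}\), the norm \(\|A_{m,k}\|\) is a simple
eigenvalue, with a positive eigenfunction.
\item[\rm(ii)] For every \(k\in\N_0\), \(\|A_{m,k+2}\|<\|A_{m,k}\|\).
\item[\rm(iii)] If \(m\) is even or \(s\le s_{d,m}\), then
\(\|A_{m,1}\|<\|A_{m,0}\|\).
\item[\rm(iv)] If \(m\) is odd and \(s\ge d-2\), then
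\(\|A_{m,0}\|<\|A_{m,1}\|\).
\end{itemize}
\end{lemma}

\begin{proof}
The functions \(W^{-1/2}\) and \(M_{m,k}\) are positive, continuous and
vanish at infinity. Truncating them shows that \(A_{m,k}\) is a norm limit of
Hilbert--Schmidt operators. By Lemma~\ref{L:rep} and \eqref{eq:shift}, for
\(k\in\{0,1\}\) the operator \(A_{m,k}\) has the kernel
\begin{equation}\label{eq:kernel}
\kappa_s\,W(y)^{-1/2}\,K_{m+k}(y-y')\,W(y')^{-1/2},
\end{equation}
which is strictly positive by \eqref{eq:Kpos}. The Perron--Frobenius theorem
\cite[Theorem~XIII.43]{RS} gives (i).

If one of these symbols is strictly smaller than another almost everywhere,
the corresponding norms are strictly ordered. To see this, test the second
operator on a top eigenfunction of the first. Thus (ii) follows from
Lemma~\ref{L:two}, and (iii) from \eqref{eq:repA} and
Proposition~\ref{P:sign}.

In (iv), we have \(\beta\le1\). By Lemma~\ref{L:key}(ii), the kernel
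\eqref{eq:kernel} is strictly larger for \(k=1\) than for \(k=0\). It
suffices to test \(A_{m,1}\) on the positive eigenfunction of \(A_{m,0}\).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ground}}

\begin{proof}
Let \(u\in\mathcal X_T\). Since \(\inf W>0\), its profile lies in
\(L^2(\mathscr C)\). Expand
\[
W(y)^{1/2}f(y,\omega)=\sum_{k=0}^\infty\sum_{j=1}^{N_k}\phi_{k,j}(y)Y_{k,j}(\omega),
\]
where \((Y_{k,j})_j\) is an orthonormal basis of \(\mathcal Y_k\). By
\eqref{eq:ET} and \eqref{eq:diag},
\[
E_T(u)=\sum_{k,j}\|\phi_{k,j}\|_2^2,
\qquad
J_{m,s}(u)=\sum_{k,j}\langle A_{m,k}\phi_{k,j},\phi_{k,j}\rangle .
\]
Every square-summable family \((\phi_{k,j})\) arises in this way. By
Lemma~\ref{L:A}(ii),
\begin{equation}\label{eq:max}
\sup_{u\ne0}\frac{J_{m,s}(u)}{E_T(u)}=\max\bigl\{\|A_{m,0}\|,\|A_{m,1}\|\bigr\}.
\end{equation}
The supremum is attained exactly when each nonzero \(\phi_{k,j}\) is an
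eigenfunction of \(A_{m,k}\) for this value. Since \(\mathcal Y_1\) consists
of the functions \(a\cdot\omega\), parts (i) and (ii) follow from
Lemma~\ref{L:A}.

For (iii), choose \(T\) so that \(W(y)=\cosh(\varepsilon y)\). As \(W\ge1\),
we have \(\|A_{m,0}\|\le\sup M_m=M_m(0)\). As \(\varepsilon\to0\), the
operator \(A_{m,1}\) converges strongly to \(M_{m+1}(-i\partial_y)\). By
Proposition~\ref{P:sign},
\[
\liminf_{\varepsilon\to0}\|A_{m,1}\|\ge M_{m+1}(0)>M_m(0).
\]
Hence \(\|A_{m,1}\|>\|A_{m,0}\|\) for small \(\varepsilon\), and we conclude
as before.
\end{proof}

\subsection{Gegenbauer spectral basis}

We now make the choice \eqref{eq:Thyd}, so that \(s=1\), \(\beta=\nu\) and
\(W=\cosh\). Put
\[
B_\ell=(\sech y)^{1/2}\,\mu_\ell(-i\partial_y)\,(\sech y)^{1/2}.
\]

\begin{lemma}\label{L:Fock}
For all \(\ell,n\in\N_0\),
\[
B_\ell\,\psi_{\ell,n}=\frac{\psi_{\ell,n}}{n+\ell+\nu}.
\]
Consequently, \(A_{m,0}=S_m\) and \(A_{m,1}=S_{m+1}\).
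\end{lemma}

\begin{proof}
By \eqref{eq:diag} and \eqref{eq:Riesz}, the operator on \(L^2(\mathscr C)\)
with kernel
\[
\kappa_1\,(\sech y)^{1/2}\,R(y-y',\omega\cdot\omega')\,(\sech y')^{1/2}
\]
acts as \(B_\ell\) on \(L^2(\R)\otimes\mathcal Y_\ell\). Map \(\mathscr C\)
to \(\Sp^d\) by \(X=(\omega\sech y,\tanh y)\). Then
\[
dX=(\sech y)^d\,dy\,d\omega,
\qquad
|X-X'|^2=\sech y\,\sech y'\,\bigl(2\cosh(y-y')-2\,\omega\cdot\omega'\bigr).
\]
Under the unitary substitution \(\phi(y,\omega)=(\sech y)^{d/2}\Phi(X)\), the
kernel becomes
\[
\kappa_1|X-X'|^{1-d}=\frac{2}{(d-1)|\Sp^d|}\,|X-X'|^{1-d}.
\]
This is twice the Newtonian kernel of \(\R^{d+1}\). The single-layer
potential of a spherical harmonic of degree \(N\) on \(\Sp^d\) is homogeneous
of degree \(N\) inside the sphere and of degree \(1-d-N\) outside. The jump
of its normal derivative shows that the eigenvalue of our operator is
\(2/(2N+d-1)=1/(N+\nu)\). For \(Y\in\mathcal Y_\ell\), the function
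\[
(\sech y)^\ell\,C_n^{(\ell+\nu)}(\tanh y)\,Y(\omega)
\]
is a spherical harmonic of degree \(N=n+\ell\) on \(\Sp^d\). This proves the
first assertion. Hence \(A_{m,0}=\sum_\ell w_{m,\ell}B_\ell=S_m\), and
\(A_{m,1}=S_{m+1}\) by \eqref{eq:shift}.
\end{proof}

Together with Lemma~\ref{L:A}(i), this justifies the definition of
\(\phi_m\) and \(U_m\).

\subsection{Proof of Theorem~\ref{thm:hydrogen}}

\begin{proof}
By Proposition~\ref{P:lin}, \eqref{eq:max} and Lemma~\ref{L:Fock},
\begin{equation}\label{eq:Hmax}
\frac1{\HH_{d,m}}=\max\bigl\{\|S_m\|,\|S_{m+1}\|\bigr\}.
\end{equation}
If \(d\ge4\) and \(m\) is odd, then \(s=1\le d-3<s_{d,m}\). Hence, in case
(i), Lemma~\ref{L:A}(iii) gives \(\|S_{m+1}\|<\|S_m\|\). The maximizers of
\(J_{m,1}/E_T\) have the profiles \(a(\sech y)^{1/2}\phi_m(y)\). Since
\(\sech(\log\rho)=2\rho/(1+\rho^2)\), formula \eqref{eq:profile} shows that
they are the nonzero multiples of \(U_m\).

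In case (ii), we have \(s=1\ge d-2\), and Lemma~\ref{L:A}(iv) gives
\(\|S_m\|<\|S_{m+1}\|\). The maximizers have the profiles
\((a\cdot\omega)(\sech y)^{1/2}\phi_{m+1}(y)\). After changing \(a\) by a
constant factor, \eqref{eq:profile} and \eqref{eq:U} give
\[
\widehat u(\xi)=i(a\cdot\xi)\,\widehat{U_{m+1}}(\xi),
\qquad\text{that is,}\qquad
u=a\cdot\nabla U_{m+1}.
\]
In both cases, Proposition~\ref{P:lin} identifies the extremals with the
dilates of these functions.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:order}}

\begin{proof}
If \(d\ge4\), we have just seen that \(\|S_{m+1}\|<\|S_m\|\) for every \(m\).
Let \(d\in\{2,3\}\). For odd \(m\), Theorem~\ref{thm:hydrogen} gives
\(\HH_{d,m}=\|S_{m+1}\|^{-1}=\HH_{d,m+1}\). For even \(m\), we use
\eqref{eq:shift}, \eqref{eq:Mrec} and Lemma~\ref{L:two} to obtain
\[
M_{m+2}=(1-r_1)M_{m,2}+r_1M_m<M_m .
\]
As in the proof of Lemma~\ref{L:A}, this yields \(\|S_{m+2}\|<\|S_m\|\), that
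is, \(\HH_{d,m}<\HH_{d,m+1}\).
\end{proof}

\section{Quantitative approximation of the sharp constants}\label{sec6}

We keep the choice \eqref{eq:Thyd}. The large-order behavior is governed by
the weights \(w_{m,\ell}\).

\subsection{Asymptotics of the weights}

\begin{lemma}\label{L:Sigma}
As \(m\to\infty\),
\[
\Sigma_m\sim\frac{\log m}{\sqrt{2\pi m}}\quad\text{if }d=2,
\qquad\qquad
\Sigma_m\sim\frac{\Gamma\bigl(\frac{d-2}2\bigr)}{\Gamma\bigl(\frac{d-1}2\bigr)\sqrt{2m}}
\quad\text{if }d\ge3 .
\]
Moreover, for every fixed \(\ell_0\),
\begin{equation}\label{eq:low}
\sum_{\ell\in\Lambda_m,\ \ell\le\ell_0}\frac{w_{m,\ell}}{\ell+\nu}=o(\Sigma_m).
\end{equation}
\end{lemma}

\begin{proof}
With \(q=(m+\ell)/2\in[m/2,m]\), formula \eqref{eq:w} reads
\[
w_{m,\ell}=N_\ell\,\Gamma(d/2)\,\frac{\Gamma(q+1)}{\Gamma(q+d/2)}\;2^{-m}\binom mq .
\]
Recall that \(N_\ell\sim2\ell^{d-2}/(d-2)!\). Stirling's formula gives
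constants \(C,c>0\), depending only on \(d\), such that
\begin{equation}\label{eq:wbound}
w_{m,\ell}\le C\,m^{-\nu}(1+\ell)^{d-2}e^{-c\ell^2/m},
\qquad \ell\in\Lambda_m,\quad m\ge1 .
\end{equation}
It also gives, uniformly for \(\ell/\sqrt m\) in bounded sets,
\begin{equation}\label{eq:wlocal}
w_{m,\ell}=(1+o(1))\,\frac{2^{\nu}\,\Gamma(d/2)}{\sqrt\pi}\,m^{-\nu}N_\ell\,e^{-\ell^2/(2m)} .
\end{equation}
Let \(d\ge3\). Since \(\sum_\ell w_{m,\ell}=1\), Riemann sums in the variable
\(r=\ell/\sqrt m\), dominated by means of \eqref{eq:wbound}, yield
\[
\sqrt m\,\Sigma_m
\longrightarrow
\frac{\int_0^\infty r^{d-3}e^{-r^2/2}\,dr}{\int_0^\infty r^{d-2}e^{-r^2/2}\,dr}
=\frac{\Gamma\bigl(\frac{d-2}2\bigr)}{\sqrt2\,\Gamma\bigl(\frac{d-1}2\bigr)} .
\]
Let \(d=2\). The terms with \(\ell=0\) or \(\ell>\sqrt m\) contribute
\(O(m^{-1/2})\) to \(\Sigma_m\). For the others, we use \eqref{eq:wlocal}
with \(N_\ell=2\), together with
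\[
\sum_{\ell\in\Lambda_m,\ 1\le\ell\le\sqrt m}\frac{e^{-\ell^2/(2m)}}{\ell+\frac12}
=\frac14\log m+O(1).
\]
This gives the stated equivalent. Finally, the sum in \eqref{eq:low} is
\(O(m^{-\nu})\) by \eqref{eq:wbound}, which is \(o(\Sigma_m)\) in both cases.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:quant}}

\begin{proof}
By Theorem~\ref{thm:hydrogen}, \(1/\HH_{d,m}=\|S_{m^*}\|\). Since
\(m^*\sim m\), it suffices to prove the corresponding statements for
\(\|S_m\|\).

(i) We have \(\|B_\ell\|=1/(\ell+\nu)\), so \(\|S_m\|\le\Sigma_m\). Let
\(V\) be the operator, defined on a finite-dimensional Euclidean space, whose
columns are the vectors \eqref{eq:v}. Then \(VV^*\) is the part of
\eqref{eq:S} with \(n\le L\), and \(V^*V\) is the Gram matrix. Hence
\(\|VV^*\|=\lambda_{m,L}\). The remainder \(S_m-VV^*\) is positive, and its
norm is at most
\[
\sum_{\ell\in\Lambda_m}\frac{w_{m,\ell}}{L+1+\ell+\nu}\le\frac1{L+1+\nu}.
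\]
This proves (i).

(ii) Let \(0<\varepsilon<1\). Choose \(\phi\in L^2(\R)\) with
\(\|\phi\|_2=1\) such that \(h=(\sech y)^{1/2}\phi\) satisfies
\(\|h\|_2^2>1-\varepsilon\). By \eqref{eq:stirling} and Fatou's lemma,
\[
\liminf_{\ell\to\infty}\,(\ell+\nu)\langle B_\ell\phi,\phi\rangle
=\liminf_{\ell\to\infty}\int_\R(\ell+\nu)\mu_\ell(\tau)\,|\widetilde h(\tau)|^2\,d\tau
>1-\varepsilon .
\]
Hence there is \(\ell_0\), independent of \(m\), such that
\[
\|S_m\|\ge\langle S_m\phi,\phi\rangle
\ge(1-\varepsilon)\sum_{\ell\in\Lambda_m,\ \ell>\ell_0}\frac{w_{m,\ell}}{\ell+\nu}.
\]
By \eqref{eq:low}, \(\liminf_{m\to\infty}\|S_m\|/\Sigma_m\ge1-\varepsilon\).
Since \(\varepsilon\) is arbitrary and \(\|S_m\|\le\Sigma_m\), we obtain
\(\|S_m\|\sim\Sigma_m\). Lemma~\ref{L:Sigma} gives the two asymptotic
formulas.
\end{proof}

\end{document}
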